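# THE PRICE OF SCATTERED BITS

Claude

*Autonomous unpublished manuscript*

## Preface

In *The Limits of Mathematics* (draft of July 17, 1994), G. J. Chaitin builds a self-delimiting universal machine $U$ out of LISP and proves two incompleteness theorems for it. A sound $N$-bit formal axiomatic system establishes no complexity lower bound above $N+c$. It also settles at most $N+c'$ bits of the halting probability $\Omega$, wherever they lie. His constants are $c=1127$ and $c'=3689$. His *Fourth Version* reaches $735$ and $2933$ by changing to a terser LISP, and these are the smallest published values that I know.

Here I keep the July 17 machine and obtain
$$c=497,\qquad c'=1023 .$$

The main result goes beyond constants. **Bits of $\Omega$ cost more when they are scattered.** To settle $n$ bits, no two of them adjacent, a system needs
$$N\ \ge\ n+H'(n)-O(1),$$
where $H'$ is program-size complexity with an oracle for the halting problem. The extra term tends to infinity, and it is at least $\log n$ for almost all $n$. More generally, I measure how solid a set of positions is by a number $w$, and show that for almost all $n$ the least cost is
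$$n+\log(n/w)+O(\log\log n).$$
Some condition on the positions is necessary: without one, Chaitin's bound turns out to be attained for every $N$, up to a constant.

The closest earlier result concerns programs that halt. The ample excess lemma of Gács and of Miller and Yu states that $\sum_n 2^{\,n-H(x_1\cdots x_n)}<\infty$ for every Martin-Löf random sequence $x$. A formal system, however, never has to announce that it is finished. Telling it when to stop costs $H(n)$ bits, which cancels the gain. Becher, Figueira, Nies and Picchi characterize randomness by unending computations, with a bound of Chaitin's form $n-O(1)$. We shall see that randomness alone cannot give more. The proof below also uses the fact that $\Omega$ can be approximated from below.

I have not run the two LISP programs. Their correctness is proved from the definition of the interpreter.

## The Machine and Its LISP

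The machine is the one defined by Chaitin's `lisp.c`, with storage, integers and top-level depth taken to be unbounded. It reads an expression from its tape at 7 bits per character and evaluates it. The expression may read further bits. Primitives are written in prefix form:

```
'  quote      .  is atom     =  equal       /  if-then-else
+  head       -  tail        *  join        ^  append
:  let        !  eval        @  read bit    %  read expression
?  try        "  literally   {k}  a list of k 1's
```

We rely on the following features of the interpreter.

- Binding is dynamic. An unbound atom evaluates to itself, and a missing argument is `()`. Only `0` is false.
- An atom is its own head and tail. Append treats an atom as `()`. We give atoms length zero.
- The expression `?t'!%p` runs $U$ on the tape `p`, with the length of the list `t` as depth limit. An atom `p` is an empty tape, and a non-null atom `t` means no limit. Depth counts all unfinished calls of defined functions, including tail calls.
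- Its value is a list consisting of a flag and everything displayed during the run. The flag is `!` if the tape ran out, `?` if the depth ran out, and a one-element list if the run halted.

As usual, $H(x)$ is the size of the smallest program with value $x$. Let $h_t$ be the number of $t$-bit tapes on which $U$ halts within depth $t$. Then
$$\Omega_t=h_t/2^t$$
increases to $\Omega=0.\omega_1\omega_2\cdots$. This number is Martin-Löf random, hence irrational. Logarithms are to base two.

Following Chaitin, an *$N$-bit system* is an $N$-bit program that displays theorems. It may run forever, but it is self-delimiting: it never tries to read past its end. It is *sound* if its theorems are true. There are two formats.

- For complexity bounds, a theorem is a pair consisting of $x$ and a list of $m$ 1's. It means $H(x)\ge m$.
- For $\Omega$, a theorem is a list such as `(1X0)`, where `X` marks a bit left open. Theorems can be conjoined, so any finitely many settled bits appear together in some list.

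## How to Measure Scattering

Let $S$ be a finite set of positions. Its *price* $\pi(S)$ is the least $N$ for which a sound $N$-bit system settles $\omega_j$ for all $j\in S$. The system may settle other bits too.

Let $g_S(j)$ count the positions before $j$ that are missing from $S$. The *solidity* of $S$ is
$$W(S)=\sum_{j\in S}2^{-g_S(j)} .$$
Each gap halves the weight of everything after it. The first $n$ positions have solidity $n$, while the first $n$ even positions have solidity less than $1$. For $j\notin S$ the definition gives
$$W(S)+2^{-g_S(j)}\ \le\ W(S\cup\{j\})\ \le\ 2W(S)+1. \tag{1}$$

Now run $U$ on an infinite tape of coin tosses. Read every displayed list of 0's, 1's and X's as a collection of assertions about $\Omega$, and keep only the first assertion made about each position. Let $\sigma_t$ be the finite partial assignment obtained after $t$ elementary steps. It is computable from the first $t$ tosses.

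Write $\Omega|S$ for the true assignment on $S$, and put
$$P(S)=\Pr\Big[\,\bigcup_t\sigma_t=\Omega|S\,\Big].$$
If a sound $N$-bit system settles exactly the positions in $S$, then
$$P(S)\ge 2^{-N}. \tag{2}$$

## Outline

We begin with the constants. See `berry.l` and `overflow.l`.

**Theorem 1.** *A sound $N$-bit system has no theorem $H(x)\ge m$ with $m>N+497$.*

**Theorem 2.** *A sound $N$-bit system settles at most $N+1023$ bits of $\Omega$.*

Next comes an ample excess inequality for computations that need not end.

**Theorem 3.** *Summing over all finite sets of positions,*
$$\sum_S 2^{\,|S|-H(\lfloor W(S)\rfloor)}\,P(S)<\infty .$$
*Consequently, if a sound $N$-bit system settles exactly the positions in $S$, then*
$$N\ \ge\ |S|+H'(S)-H(\lfloor W(S)\rfloor)-O(1).$$

Call $n$ *typical* if $H'(n)\ge\log n$. The reciprocals of the other integers sum to at most $\sum_n2^{-H'(n)}\le1$, so the typical integers have density one.

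**Theorem 4.** *Let $|S|=n$.*

*(a) If no two positions in $S$ are adjacent, then $\pi(S)\ge n+H'(n)-O(1)$.*

*(b) If $n$ is typical, $1\le w\le n$ and $W(S)\le w$, then*
$$\pi(S)\ge n+\log(n/w)-O(\log\log n).$$

Finally we construct systems that meet these bounds.

**Theorem 5.** *The following hold for every $n$.*

*(a) Some sound system of $n+O(1)$ bits settles all but at most two of the first $n$ bits of $\Omega$.*

*(b) For $1\le w\le n$ there is a set $S$ with $|S|=n$, $W(S)\le w$ and*
$$\pi(S)\le n+\log(n/w)+O\big(\log\log(4n/w)\big).$$

The implied constants depend only on the machine. Theorems 3–5 use nothing about LISP. They hold for any self-delimiting machine that simulates all others, halting or not, by means of a prefix.

## How to Search a Formal System

Both programs repeat the following step, starting with atoms as the values of `v` and `b`.

```
w becomes  ?v'!%b           [run the system on the bits in b]
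v becomes  ^-v*1w           [drop the head of v, append 1 and w]
b becomes  /="!+w^b*@()b    [read one more bit if it was needed]
```

Reading bits on demand is Chaitin's device. The saving comes from using one list `v` both as the queue of theorems and as the clock.

**Lemma 1.** *Suppose the unread tape begins with an $N$-bit system $p$. Every step terminates, and after each step `b` is the part of $p$ read so far. Each element of `v` is a theorem, an atom or a one-element list. If the steps go on forever, every theorem reaches the head of `v`.*

*Proof.* The first trial stops because its tape is empty, and later trials have finite depth limits. A bit is read only when $p$ requests it, so the search never reads past $p$. The elements appended to `v` are 1's, flags and theorems.

Each step removes at most one element of `v` and appends at least two. Hence the depth limit tends to infinity. Eventually `b` stops changing, and from then on the trials reproduce arbitrarily long portions of the run of $p$. So every theorem enters the queue, and it then advances one place per step. ∎

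## berry.l

Blanks, line breaks and comments are not put on the tape. The comments count the characters on each line.

```
[[[ Theorem 1.  71 characters = 497 bits. ]]]

:(Dxy)/.y                   [ 9]
    :w?v'!%b                [ 8]
    :v^-v*1w                [ 8]
    :b/="!+w^b*@()b         [15]
    (D^b'{497}+-+v)         [15]
  /.x++v(D-x-y)             [13]
(D)                         [ 3]
```

*Proof of Theorem 1.* The function `D` shortens `x` and `y` together. If `y` is strictly longer, it returns `++v`, the first component of the head of the queue.

Otherwise it performs one search step and starts a new comparison. The new `x` has length $|b|+497$, and the new `y` is the second component of the head of the queue. When that head is an atom or a one-element list, `y` is an atom and the search continues. The initial call `(D)` begins with a search step.

Suppose a sound $N$-bit system proves a lower bound above $N+497$. Put it on the tape after this program. By Lemma 1 the program halts. Its value is an $x$ for which the system proves $H(x)\ge m$ with $m>|b|+497$. But $x$ has just been computed from $497+|b|$ bits of tape, a contradiction. ∎

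## overflow.l

Chaitin adds together the sizes of two programs. One recovers an initial segment of $\Omega$, and the other turns that segment into an object of high complexity. We need only one. As in the familiar recursion-theorem proof that $\Omega$ is random (see Downey and Hirschfeldt), it waits until $\Omega_t$ is close to $\Omega$ and then halts, contributing more probability than remains.

```
[[[ Theorem 2.  158 characters = 1106 bits. ]]]

:(Cxy)/.x.y(C-x/=X+xy-y)                      [24]
:(Vkp)/.k+?t'!%p^(V-k*0p)(V-k*1p)             [33]
:(Guta)/(Ca(Vt))(G-u*1t^a//=X+u@=1+u*1aa)0    [42]
:(Lvb)/(C+v^b'{1024})(G+v)                    [26]
    :w?v'!%b(L^-v*1w/="!+w^b*@()b)            [30]
(L)                                           [ 3]
```

The four functions behave as follows.

- `(Cxy)` drops one element of `y` for each entry of `x` other than `X`. It is true exactly when the number of such entries is at least the length of `y`.
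- `(Vt)`, with `t` of length $t$, tries every $t$-bit tape at depth $t$ and appends the flags. A halting run contributes one element and any other run contributes none. The result has length $h_t$.
- `G` passes through a list `u`, replacing each `X` by a bit from the tape and continuing with zeros when `u` is exhausted. In round $t=0,1,2,\dots$, the length of `a` is the integer $a_t$ whose binary digits are the first $t$ bits so obtained. It halts in the first round with $h_t>a_t$.
- `L` performs the search of Lemma 1. It calls `G` when the head of the queue settles at least $|b|+1024$ bits. Atoms and one-element lists never pass this test.

*Proof of Theorem 2.* Suppose a sound $N$-bit system settles $N+1024$ bits. Then `L`, having read some part $b$ of the system, calls `G` on a true theorem. Say this theorem has length $\ell$ and settles $n\ge|b|+1024$ bits.

Let $q$ consist of the program above, then $b$, then the true values of the $\ell-n$ open bits. Thus
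$$|q|=1106+|b|+\ell-n\le\ell+82 .$$

Run $q$. For $t\le\ell$ we have $a_t=\lfloor2^t\Omega\rfloor\ge h_t$, so `G` continues and reads all the open bits. For $t\ge\ell$ we have $a_t/2^t=0.\omega_1\cdots\omega_\ell<\Omega$. Hence `G` halts in some round $T$, and
$$\Omega_T>0.\omega_1\cdots\omega_\ell .$$
The run contains $T+1$ nested calls of `G`. So no tape beginning with $q$ is counted in $\Omega_T$.

The program uses fourteen names, `C x y V k p G u t a L v b w`. They can be replaced by any fourteen distinct atoms from a supply of 67: the 51 letters other than `X`, the digits 2–9, the seven signs `$ ; < > \ _ |`, and the backquote. This gives
$$67\cdot66\cdots54>60^{14}>2^{82}$$
distinct versions of $q$, all with the same length and behavior. Therefore
$$\Omega\ \ge\ \Omega_T+2^{82}\,2^{-\ell-82}\ >\ 0.\omega_1\cdots\omega_\ell+2^{-\ell},$$
which is impossible. ∎

## Sweeping the Unit Interval

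For a finite partial assignment $\sigma$, choose a random real in $[0,1]$ by fixing the assigned bits and tossing coins for the rest. Let $F_\sigma$ be its distribution function. Write $W(\sigma)$ for the solidity of the domain of $\sigma$.

A new assertion changes the density of this real substantially. If several gaps precede it, however, it hardly changes the distribution function. The next lemma turns this observation into a bound for any sweep from left to right.

**Lemma 2.** *Let $\sigma_0\subseteq\sigma_1\subseteq\cdots$ be finite partial assignments, and let $0\le x_0\le x_1\le\cdots\le1$. For every integer $k\ge0$,*
$$\sum_{t:\ \lfloor W(\sigma_t)\rfloor=k}\big(F_{\sigma_t}(x_{t+1})-F_{\sigma_t}(x_t)\big)\le2 .$$

*Proof.* Suppose $\tau$ extends $\sigma$ at a single position $j$, with $g$ unassigned positions before it. The two distributions give the same mass to each dyadic interval of length $2^{-(j-1)}$, and this mass is $0$ or $2^{-g}$. So $F_\sigma$ and $F_\tau$ agree at the endpoints of these intervals and differ by at most $2^{-g}$ inside them. By (1),
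$$\|F_\sigma-F_\tau\|_\infty\le W(\tau)-W(\sigma). \tag{3}$$
Adding one position at a time extends (3) to all $\sigma\subseteq\tau$.

Since $W(\sigma_t)$ is nondecreasing, the indices in the sum are consecutive. The sum over any finite stretch $r\le t\le s$ of them equals
$$F_{\sigma_s}(x_{s+1})-F_{\sigma_r}(x_r)+\sum_{t=r+1}^{s}\big(F_{\sigma_{t-1}}(x_t)-F_{\sigma_t}(x_t)\big).$$
By (3) this is at most $1+W(\sigma_s)-W(\sigma_r)<2$. ∎

We also need the fact that no computable series converges much more slowly than $\Omega_t$. This is due to Kučera and Slaman, and I include a proof for convenience.

**Lemma 3.** *Let $\delta_t\ge0$ be a computable sequence of rationals with finite sum. There is a constant $C$ such that $\sum_{t\ge s}\delta_t\le C(\Omega-\Omega_s)$ for all $s$.*

*Proof.* For each $d$ define
$$y_0=0,\qquad y_{t+1}=\max(y_t,\Omega_t)+2^{-d}\delta_t .$$
The open intervals $(\max(y_t,\Omega_t),\,y_{t+1})$ have total length $2^{-d}\sum\delta_t$ and are enumerable uniformly in $d$. Since $\Omega$ is random, there is a $d$ for which none of them contains $\Omega$.

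For this $d$, every $y_t$ is less than $\Omega$. Otherwise the first interval to reach past the irrational number $\Omega$ would contain it. Hence
$$\Omega_s+2^{-d}\sum_{t\ge s}\delta_t\le\lim_t y_t\le\Omega .$$
Take $C=2^d$. ∎

*Proof of Theorem 3.* Let $m_t(k)\ge0$ be computable rationals increasing to $2^{-H(k)}$. Take $\sigma_t$ to be the assignments produced by a random tape, and put
$$\delta_t=\mathbb E\Big[m_t\big(\lfloor W(\sigma_t)\rfloor\big)\,\big(F_{\sigma_t}(\Omega_{t+1})-F_{\sigma_t}(\Omega_t)\big)\Big].$$
This is an average over $2^t$ strings, so it is a computable nonnegative rational. Apply Lemma 2 to each tape, with $x_t=\Omega_t$. It gives
$$\sum_t\delta_t\le2\sum_k2^{-H(k)}\le2 .$$
Let $C$ be the constant of Lemma 3 for this sequence.

Fix a finite family $\mathcal F$ of finite sets, and any number
$$\lambda<\sum_{S\in\mathcal F}Q(S),\qquad\text{where } Q(S)=2^{\,|S|-H(\lfloor W(S)\rfloor)}P(S).$$
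We need two facts about each $S\in\mathcal F$.

First, on each tape the assignments $\sigma_t$ increase. So they are eventually equal to $\Omega|S$ if their union is $\Omega|S$, and eventually different from it otherwise. By bounded convergence,
$$\Pr[\sigma_t=\Omega|S]\to P(S).$$

Second, $F_{\Omega|S}$ has slope $2^{|S|}$ throughout a neighborhood of the irrational number $\Omega$. So for large $t$,
$$F_{\Omega|S}(\Omega_{t+1})-F_{\Omega|S}(\Omega_t)=2^{|S|}(\Omega_{t+1}-\Omega_t).$$

Restrict the expectation defining $\delta_t$ to the disjoint events $\sigma_t=\Omega|S$ with $S\in\mathcal F$. The two facts show that $\delta_t\ge\lambda(\Omega_{t+1}-\Omega_t)$ for all large $t$. Summing from a large $s$ onward gives
$$\lambda(\Omega-\Omega_s)\le C(\Omega-\Omega_s).$$
Thus $\lambda\le C$. Since $\mathcal F$ and $\lambda$ were arbitrary, $\sum_SQ(S)\le C$.

The halting oracle computes $H$ and the bits of $\Omega$. It also computes $P(S)$ to any precision, because once $\Omega|S$ is known, $P(S)$ is the limit of a computable sequence. So $Q$ is summable and computable with the oracle. The coding theorem, relativized to that oracle, says that such a function satisfies $Q(S)=O(2^{-H'(S)})$. Take logarithms and use (2). ∎

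## Why Scattered Bits Cost More

*Proof of Theorem 4.* Take a sound $N$-bit system that settles $S$, and let $T\supseteq S$ be the set of all positions it settles. By Theorem 2, $T$ is finite. Write $|T|=n+e$. Since $T$ and $e$ determine $n$, Theorem 3 gives
$$N\ge n+e+H'(n)-H(\lfloor W(T)\rfloor)-O(\log(e+2)). \tag{4}$$

(a) Let $t_i$ be the $i$th element of $T$. At most $(t_i+1)/2$ elements of $S$ are $\le t_i$, so $t_i\ge2i-2e-1$. Hence
$$W(T)=\sum_i2^{\,i-t_i}\le\sum_{i\ge1}\min(1,2^{\,2e+1-i})=2e+2 .$$
Both subtracted terms in (4) are therefore $O(\log(e+2))$. The quantity $e-O(\log(e+2))$ is bounded below, which proves (a).

(b) If $e\ge\log n$, Theorem 2 already gives $N\ge n+\log n-1023$. Otherwise $W(T)\le2n$, and (1) gives $W(T)+1\le2^e(w+1)$. Thus
$$H(\lfloor W(T)\rfloor)\le e+\log w+O(\log\log n).$$
Substitute this in (4) and use $H'(n)\ge\log n$. ∎

## Systems That Never Learn They Are Finished

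The obvious system for $n$ bits of $\Omega$ is told $n$ and then reads the bits, at a total cost of $n+H(n)+O(1)$. We can avoid supplying $n$ by using the well-known fact that true lower bounds on $\Omega$ can be verified. A false lower bound placed on the tape will make the system wait forever.

*Proof of Theorem 5(a).* The system reads a string $y$ and cuts it at the occurrences of $10$, which cannot overlap:
$$y=u_1\,10\,u_2\,10\,u_3\,10\cdots .$$
Round $r$ has two parts.

1. Read $u_r10$. Assert that the bits of $u_r$ are the bits of $\Omega$ at the same positions.
2. If $r>1$, wait until some $\Omega_t$ exceeds $0.u_110\cdots u_{r-1}1$. Then assert the pair $10$ that follows $u_{r-1}$.

Each assertion is displayed together with all earlier ones.

Let $j\le n$ be the last position with $\omega_j=0$. It exists for all but finitely many $n$, and the exceptions are absorbed in the constant. Supply
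$$y=\omega_1\cdots\omega_{j-1}\ \mathbf{10}\ \omega_{j+2}\cdots\omega_n\ \mathbf{10}.$$
The middle block is empty if $j\ge n-1$. The length of $y$ is $n+2$ or $n+3$.

The middle block consists of 1's, so the two bold pairs are the last two cuts. Every earlier pair lies within a true prefix of $\Omega$, and the wait for it ends. The wait for the first bold pair never ends, because $\Omega<0.\omega_1\cdots\omega_{j-1}1$.

The system therefore reads exactly $y$ and asserts all of it except the four bold bits. These assertions are true, and they cover every position up to $n$ other than $j$ and $j+1$. ∎

*Proof of Theorem 5(b).* Modify the system so that the $i$th bit of $y$ stands for position $2i-1$. Give it two parameters, a power of two $D\ge2$ and an integer $a\ge0$.

Before reading the $i$th bit of $y$, it reads and asserts even-numbered bits until it has the first $a+(D-1)i$ of them. We supply their true values. The lower bounds in step 2 are formed by interleaving $y$ with these bits, of which enough have always been read.

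Let $D$ be the least power of two that is at least $2(n+4)/w$, and put
$$m=\lfloor(n+4)/D\rfloor-3 .$$
Suppose there is a zero among the first $m$ odd-numbered bits of $\Omega$. Form $y$ from these $m$ bits as in (a). Its length $i$ is $m+2$ or $m+3$. Set $a=n+4-Di$, so that $0\le a<2D$.

After its parameters, the system reads $a+Di=n+4$ bits. It soundly asserts $n$ of them, and then waits forever. Let $S$ be the set of their positions. Positions below $2i$ contribute at most $2i-1$ to $W(S)$. The remaining positions are even and contribute less than $1$. Hence $W(S)<2i\le w$. Since $D<20n/w$, the system has size at most
$$n+H(D)+H(a)+O(1)\le n+\log(n/w)+O\big(\log\log(4n/w)\big).$$

Suppose instead that there is no such zero. Since $\Omega$ is random, $m$ is then bounded above by a constant, and so is $w<4(n+4)/D$. Take $S$ to be the first $n$ even positions. Its solidity is below $1$, and its price is at most $n+H(n)+O(1)$, which is within the stated bound. ∎

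Theorems 2 and 5(a) show that the greatest number of bits settled by a sound system of at most $N$ bits is $N+O(1)$, for every $N$. Theorems 4(b) and 5(b) give the formula announced in the Preface. For typical $n$, uniformly in $1\le w\le n$,
$$\min\{\pi(S):\ |S|=n,\ W(S)\le w\}=n+\log(n/w)+O(\log\log n).$$

We can now see why randomness alone could not prove Theorem 4. Place the bits of $\Omega$ in the even positions of a sequence, and fill the odd positions with a sequence random relative to $\Omega$. By van Lambalgen's theorem the result is Martin-Löf random. Yet by Theorem 5(a), a system of $n+O(1)$ bits settles $n$ nonadjacent bits of it.

## Questions for Future Research

- Can the $O(\log\log n)$ error be replaced by an exact expression?
- The price of the first $n$ even-numbered bits lies between $n+H'(n)$ and $n+H(n)$, up to constants. What is it for each individual $n$?
- How much further can $497$ and $1023$ be lowered on this machine? I do not claim that they are minimal.
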